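\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lgr}{\underline{g}}
\newcommand{\ugr}{\overline{g}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\enspace}

\title{The lower and upper growth rates of unimodular random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all pairs of numbers that occur as the lower and upper exponential growth rates of a unimodular random tree with a given degree bound. In particular, the growth rate can fail to exist for a tree with infinitely many ends, even if every degree is $3$ or $6$. This answers a question of Ab\'ert, Fr\k{a}czyk and Hayes.
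\end{abstract}

Write $B(o,n)$ and $S(o,n)$ for the ball and the sphere of radius $n$ around the root $o$ of a graph, and let
\[
\lgr=\liminf_{n\to\infty}\frac{\log|B(o,n)|}{n},\qquad
\ugr=\limsup_{n\to\infty}\frac{\log|B(o,n)|}{n}.
\]
In reply to a question of Kaimanovich, Tim\'ar \cite{T} constructed a unimodular random tree with $\lgr=0$ and $\ugr\ge 1/6$. His tree has one end, and Ab\'ert, Fr\k{a}czyk and Hayes asked whether this is unavoidable \cite[Question 1]{AFH}:

\begin{question}\label{q.afh}
Does every unimodular random tree of bounded degree with infinitely many ends satisfy $\lgr=\ugr$ almost surely?
\end{question}

The answer is no, and we find exactly how far apart the two rates can be. Fix integers $d\ge3$ and $1\le\delta<d$, which will bound the degrees from above and below. Put
\[
q=d-1,\qquad p=\max\{\delta-1,1\},\qquad b=\log q,\qquad c=\log p,
\]
and for $h\ge c$ define
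\[
\Phi(h)=h+\frac{(h-c)\,(b-2h)_+}{b+2h-2c}.
\]
Thus $\Phi(h)=h$ for $h\ge b/2$, while $\Phi(h)=b(2h-c)/(b+2h-2c)<b/2$ for $h<b/2$.

\begin{theorem}\label{t.main}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $\alpha\in[c,b]$, $\alpha>0$ and $\alpha\le\beta\le\Phi(\alpha)$. Then there is a unimodular random tree with infinitely many ends, with every degree equal to $p+1$ or $d$, such that $\lgr=\alpha$ and $\ugr=\beta$ almost surely.
\item[(ii)] No other pair occurs: every unimodular random tree with infinitely many ends and degrees in $[\delta,d]$ almost surely satisfies $\lgr\in[c,b]$, $\lgr>0$ and
\[
\ugr\le\Phi(\lgr).
\]
\item[(iii)] There is a one-ended unimodular random tree with degrees at most $d$ and with $\lgr=\alpha$, $\ugr=\beta$ almost surely if and only if $0\le\alpha\le\beta\le b/2$.
\end{enumerate}
\end{theorem}

A random rooted graph $(G,o)$ is \emph{unimodular} if it obeys the Mass Transport Principle (MTP): $\E\sum_xF(G,o,x)=\E\sum_xF(G,x,o)$ for every nonnegative measurable function $F$ of isomorphism classes of doubly rooted graphs. Such a graph has $0$, $1$, $2$ or infinitely many ends \cite{AL}. By \cite[Theorem D]{AFH}, a unimodular random tree with degrees at most $d$ has $\ugr=0$ if it has two ends, and $\ugr\le b/2$ if it has one end. The first fact shows that the list in Theorem \ref{t.main} is complete. The second is the ``only if'' half of (iii), which is therefore not new.

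The closest earlier result is \cite[Theorem A]{AFH}: for a unimodular random tree with degrees at most $d$, the growth rate exists whenever $\ugr>b/2$. On the side of examples, Baccelli, Haji-Mirsadeghi and Khezeli \cite[Section 3.2.1]{BHK} found simpler one-ended trees with no growth rate, and our proof of (iii) is a choice of parameters in their family. Mester and Tim\'ar \cite{MT} constructed a unimodular random graph with degrees at most $d$, $\lgr=0$ and $\ugr=b$. They also obtained a non-hyperfinite graph with no growth rate, as a Cartesian product. These graphs are not trees, so they leave Question \ref{q.afh} open.

Here are some special cases of Theorem \ref{t.main}. There is a unimodular random tree with degrees $2$ and $3$ for which $|B(o,n)|^{1/n}$ oscillates between $2^{1/4}$ and $2^{1/3}$. For $\delta\ge3$, all unimodular random trees with degrees in $[\delta,d]$ have a growth rate if and only if $d-1\le(\delta-1)^2$. Hence there is a counterexample with degrees $3$ and $6$, which has positive Cheeger constant. Part (ii) implies that $\ugr<2\lgr$ for trees with infinitely many ends, whatever the degree bound. For such trees it also contains \cite[Theorem A]{AFH}, with a proof that does not use the cogrowth formula, and (i) shows that the threshold $b/2$ cannot be lowered for them. Finally, every unimodular random tree with degrees at most $d$ is the cluster of the root in an invariant percolation on the $d$-regular tree \cite[Theorem 4.2]{BLS}, so all our examples arise as such clusters.

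Throughout, $|x-y|$ denotes graph distance.

\bigskip
\noindent\textbf{Proof of Theorem \ref{t.main}(i).}
If $\alpha=\beta$, take the unimodular Galton--Watson tree whose offspring distribution is supported on $\{p,q\}$ and has mean $e^\alpha$. Here and below we use the following case of the Kesten--Stigum theorem \cite[Chapter 12]{LP}: if the offspring distribution is bounded and has mean $\mu>1$, then the size of generation $n$ divided by $\mu^n$ has a positive finite limit almost surely on survival.

From now on let $\alpha<\beta\le\Phi(\alpha)$. This forces $c<\alpha<\beta<b/2$. Set $\lambda=b/\beta-2>0$. The inequality $\beta\le\Phi(\alpha)$ is equivalent to
\begin{equation}\label{e.lambda}
b-2\alpha\le(2\alpha-c)\lambda .
\end{equation}
The letter $C$ stands for constants that depend only on $d,\delta,\alpha,\beta$.

\head{Construction:}
A \emph{block} is a finite tree $Q$ with $k(Q)\ge2$ half-edges attached to it, called \emph{ports}. In all our blocks the automorphisms act transitively on the ports. Let $u_\pi$ be the vertex that carries the port $\pi$. Fix a port $\pi$ and define
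\[
m_Q(s)=\sum_{\pi'\ne\pi}e^{-s(|u_\pi-u_{\pi'}|+1)},\qquad
\sigma_Q(s)=\sum_{x\in Q}e^{-s|u_\pi-x|}.
\]

We use two small blocks: a single vertex with $p+1$ ports, and a single vertex with $d$ ports. For $r\ge1$ we also define a large block $Q_r$. Consider the infinite rooted tree in which the vertices of depth less than $r$ have degree $d$ and all other vertices have degree $p+1$. Let $L=\lceil\lambda r\rceil$. Then $Q_r$ is the ball of radius $r+L$ around the root, and its ports are the edges that leave this ball. We claim that
\begin{enumerate}
\item[(B1)] $|Q_r|\le Cr\,k(Q_r)$ and $|Q_r|\le e^{Cr}$;
\item[(B2)] at least $q^r$ vertices of $Q_r$ lie within distance $br/\beta+C$ of $u_\pi$;
\item[(B3)] $m_{Q_r}(\alpha)\le Cr$;
\item[(B4)] $\sigma_{Q_r}(\beta)\le C$.
\end{enumerate}
Property (B1) holds because there are $r+L+1$ levels, each of size at most $k(Q_r)\le d^{\,r+L+1}$. For (B2), take the vertices of depth $r$, which are within distance $L+2r\le br/\beta+1$ of $u_\pi$. For (B3), group the ports according to their last common ancestor with $u_\pi$. Since $c<2\alpha<b$, we get from \eqref{e.lambda} that
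\[
m_{Q_r}(\alpha)\le C\sum_{i=0}^Le^{(c-2\alpha)i}+Ce^{(c-2\alpha)L}\sum_{i=0}^re^{(b-2\alpha)i}\le C.
\]
(The weaker form (B3) is all we need, and will be used again in Remark \ref{r.spine}.) For (B4), let $y$ be the ancestor of $u_\pi$ at distance $i$ from it. Since $c<\beta<b$, the sum of $e^{-\beta|y-x|}$ over $y$ and its descendants $x$ is at most $Ce^{(b-\beta)(i-L)_+}$. Using $\beta\lambda=b-2\beta>0$, we obtain
\[
\sigma_{Q_r}(\beta)\le C\sum_{i=0}^Le^{-\beta i}+Ce^{-\beta L}\sum_{i=0}^re^{(b-2\beta)i}\le C.
\]

Let $r_1=1$ and $r_{j+1}=d^{\,2r_j^2}$. Define a probability distribution $w$ on blocks by giving mass $\varepsilon r_j^{-2}$ to $Q_{r_j}$ for each $j$, and dividing the rest between the two small blocks. Put $m(s)=\sum_Qw(Q)m_Q(s)$. By (B3), the two extreme ways of dividing the rest give $m(\alpha)=pe^{-\alpha}+O(\varepsilon)$ and $m(\alpha)=qe^{-\alpha}+O(\varepsilon)$. As $p<e^\alpha<q$, we can fix a small $\varepsilon\in(0,1)$ and a division such that
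\begin{equation}\label{e.malthus}
m(\alpha)=1.
\end{equation}

By (B1), $\Lambda=\sum_Qw(Q)|Q|/k(Q)$ is finite. Choose a root block $Q^o$, equal to $Q$ with probability $\Lambda^{-1}w(Q)|Q|/k(Q)$, and let $o$ be a uniform vertex of it. For each free port, take an independent block of law $w$, and join a uniformly chosen port of the new block to the free port to form an edge. Repeating this forever gives a tree $(T,o)$ with degrees $p+1$ and $d$. Every block has at least two ports, and with positive $w$-probability at least three. So the number of blocks in generation $n$ tends to infinity, and $T$ has infinitely many ends almost surely.

To check unimodularity, call a \emph{chain} a sequence of blocks $R_0,\dots,R_n$, together with the ports that join consecutive blocks and two vertices $x\in R_0$, $y\in R_n$. The probability that a given chain appears in $T$, with $x$ as the root, is $\Lambda^{-1}\prod_{i=0}^nw(R_i)/k(R_i)$. Given that it appears, the branches at its unused ports are independent copies of one fixed random tree. Neither statement changes when the chain is reversed. Each vertex of $T$ is the end $y$ of exactly one chain that appears, so summing over chains gives the MTP.

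\head{Verification:}
The idea is the following. A growing ball that enters $Q_r$ collects about $q^r$ vertices in the next $L+2r$ steps, which is a burst of growth at rate $\beta$. It needs $L$ further steps to reach the bulk of the ports, and by \eqref{e.lambda} this delay cancels the gain. The number of blocks met by the ball thus grows only at rate $\alpha$, although copies of $Q_r$ are frequent enough to be found at distance $o(r)$ from the root. Between bursts the volume falls back to rate $\alpha$. The use of fast and slow pieces on widely separated scales goes back to \cite{T}.

We turn to the details. For a block $R\ne Q^o$ of $T$, let $\tau(R)$ be its distance from $o$, and let $N(t)$ be the number of such blocks with $\tau(R)\le t$. We first show that almost surely
\begin{equation}\label{e.blocks}
\sum_Re^{-s\tau(R)}<\infty\ \text{ for all }s>\alpha,\qquad\text{and}\qquad\lim_{t\to\infty}\frac{\log N(t)}{t}=\alpha .
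\end{equation}
The argument is a standard one for age-dependent branching processes, cf.\ \cite{K}. For a non-root block $R$, the expected sum of $e^{-s(\tau(R')-\tau(R))}$ over its children $R'$ is $m(s)$. If $s>\alpha$, then $m(s)<1$ by \eqref{e.malthus}, so the series in \eqref{e.blocks} has finite expectation given $Q^o$. This also gives $\limsup_t t^{-1}\log N(t)\le\alpha$.

If $0<s<\alpha$, then $m(s)\in(1,\infty]$. Choose $J$ so that the children with $\tau(R')-\tau(R)\le J$ contribute an amount $m_J>1$ to $m(s)$, and discard all other children. Let $\mu_{n,t}$ be the expected number of remaining $n$th generation descendants $R'$ of $R$ with $\tau(R')-\tau(R)=t$. For large $n$ we have $\sum_{t=1}^{nJ}\mu_{n,t}e^{-st}=m_J^n>nJ$, so $\mu_{n,t}>e^{st}$ for some $t$. Taking such descendants repeatedly gives a Galton--Watson process with bounded offspring and mean $\mu_{n,t}$. If it survives, then $N$ has lower growth rate at least $s$. Different blocks of one generation start independent copies of this process, and the generation sizes tend to infinity, so almost surely some copy survives. This proves \eqref{e.blocks}.

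Since $|B(o,n)|\ge N(n)$, we have $\lgr\ge\alpha$. By (B4) and \eqref{e.blocks},
\[
\sum_{x\in T}e^{-\beta|o-x|}\le|Q^o|+C\sum_Re^{-\beta\tau(R)}<\infty,
\]
and hence $\ugr\le\beta$.

For the reverse inequalities, reveal the non-root blocks one by one, always at a free port nearest to $o$. They appear in nondecreasing order of $\tau$, and their types are i.i.d.\ with law $w$. The probability that $Q_{r_j}$ is not among the first $r_j^3$ blocks is at most $e^{-\varepsilon r_j}$. By Borel--Cantelli and \eqref{e.blocks}, for all large $j$ there is a copy of $Q_{r_j}$ at distance $O(\log r_j)$ from $o$. By (B2), a ball of radius $br_j/\beta+O(\log r_j)$ around $o$ then has at least $e^{br_j}$ vertices. Thus $\ugr\ge\beta$.

Finally, let $n_j=r_j^2$. Always $N(n_j)\le d^{\,n_j+1}$. The probability that one of the first $d^{\,n_j+1}$ blocks is a $Q_{r_i}$ with $i>j$ is at most $2d^{\,n_j+1}/r_{j+1}=2d^{\,1-n_j}$, which is summable. So for all large $j$, by (B1) and \eqref{e.blocks},
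\[
|B(o,n_j)|\le|Q^o|+N(n_j)e^{Cr_j}=e^{(\alpha+o(1))n_j}.
\]
Thus $\lgr\le\alpha$. \qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{t.main}(ii).}
The bounds $c\le\lgr\le b$ are clear. Every unimodular law is a mixture of ergodic ones, under which events that do not depend on the root are trivial \cite[Section 4]{AL}. We may therefore assume that $(T,o)$ is ergodic, so that $\lgr$ and $\ugr$ are constants. By an \emph{invariant set} we mean a set $A=\{x:(T,x)\in\mathcal A\}$, where $\mathcal A$ is measurable and $\Pb(o\in A)>0$. For such a set,
\[
h(A)=\limsup_{n\to\infty}\frac{\log|A\cap B(o,n)|}{n}
\]
is also a nonnegative constant. The claim follows from the next two lemmas by letting $h$ decrease to $\lgr$.

\begin{lemma}\label{l.sparse}
We have $\lgr>0$, and for every $h>\lgr$ there is an invariant set $A$ with $h(A)<h$.
\end{lemma}

\begin{lemma}\label{l.count}
If $h>c$ and some invariant set $A$ has $h(A)<h$, then $\ugr\le\Phi(h)$.
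\end{lemma}

In the example above, the small blocks play the role of $A$. To prove Lemma \ref{l.sparse} we show that if all invariant sets grow fast, then there are many geodesics of a single length $n$ that can be concatenated indefinitely. The difficulty is to avoid backtracking at the junctions, and this is where infinitely many ends are needed.

\begin{proof}[Proof of Lemma \ref{l.sparse}]
The \emph{spine} $T'$ is the union of the bi-infinite geodesics of $T$. It is a subtree without leaves, and it has a vertex with $\deg_{T'}\ge3$. By the MTP, $o$ is such a vertex with positive probability. For a directed edge $f$ of $T'$ with tail $f^-$, let $F_\ell(f)\ge1$ be the number of non-backtracking paths of length $\ell$ in $T'$ that begin with $f$.

We first bound $F_\ell$ from below by the entropy method of Alon, Hoory and Linial \cite{AHL}, which Rahman \cite{R} applied to unimodular trees. Let $f_0,f_1,\dots$ be the non-backtracking random walk on the directed edges of $T'$. Its transition matrix is doubly stochastic. So by the MTP, the finite measure $\nu=\E\sum_{f:\,f^-=o}\one_{\{(T,f)\in\,\cdot\,\}}$ is stationary for $(T,f_i)$. Put $\varphi(f)=\log(\deg_{T'}(f^-)-1)\in[0,b]$. By Birkhoff's theorem, the averages of $\varphi(f_i)$ converge to a limit $\xi$. Being a conditional expectation of $\varphi(f_0)$, this limit is positive almost everywhere on $\{\varphi(f_0)>0\}$. Writing $E_f$ for expectation over the walk started at $f$, Jensen's inequality gives
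\[
\frac1\ell\log F_\ell(f)=\frac1\ell\log E_f\exp\sum_{i=1}^{\ell-1}\varphi(f_i)\ge E_f\,\frac1\ell\sum_{i=1}^{\ell-1}\varphi(f_i)\longrightarrow E_f\,\xi>0
\]
for $\nu$-almost every $(T,f)$ with $\deg_{T'}(f^-)\ge3$. Hence, for some $\eta>0$,
\[
A_0=\{x\in T':\ F_\ell(f)\ge\eta e^{\eta\ell}\text{ for all $\ell\ge1$ and all $f$ in $T'$ with }f^-=x\}
\]
contains $o$ with positive probability. In particular, $\lgr\ge\eta>0$.

Let $h_*$ be the infimum of $h(A)$ over invariant sets $A\subseteq A_0$. It remains to show that $\lgr\ge h_*$, and we may assume that $h_*>0$. Fix $0<\varepsilon<h_*/2$ and an invariant set $A_1\subseteq A_0$ with $h(A_1)<h_*+\varepsilon$. If $K$ is large enough, then
\[
A=\{x\in A_1:\ |A_1\cap B(x,n)|\le Ke^{(h_*+\varepsilon)n}\text{ for all }n\}
\]
contains $o$ with positive probability, so $h(A)\ge h_*$. Consequently
\begin{equation}\label{e.many}
\E\big[\one_{\{o\in A\}}|A\cap S(o,n)|\big]\ge e^{(h_*-\varepsilon)n}
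\end{equation}
for infinitely many $n$, since otherwise Markov's inequality and Borel--Cantelli would give $h(A)\le h_*-\varepsilon$. Take a large such $n$, and set
\[
D=e^{(h_*-2\varepsilon)n},\qquad\ell=\lceil3\varepsilon n/\eta\rceil.
\]

Call a directed edge of $T'$ with tail in $A$ an \emph{arrow}. Two arrows are \emph{linked} if their tails are at distance $n$ and each of them is the first edge of the geodesic from its own tail to the other tail. Two distinct arrows are \emph{partners} if their tails are at distance at most $2\ell$ (possibly $0$) and neither of them lies on the geodesic between the tails. So linked arrows face each other, and partners stand back to back.

Delete arrows in rounds. In each round, delete simultaneously every arrow that, among the arrows still present, has no partner or is linked to fewer than $D$. We claim that with positive probability some arrow is never deleted.

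Let $U$ be the set of deleted arrows that had no partner present at the start of the round of their deletion. No two elements of $U$ are partners, as one sees by considering the one that is deleted no later than the other. Define the \emph{shadow} of an arrow $f$ as the set of $y\in S(f^-,\ell)$ such that the geodesic from $f^-$ to $y$ does not begin with $f$. Since $T'$ has no leaves and $A\subseteq A_0$, every shadow has at least $\eta e^{\eta\ell}$ elements. Two distinct arrows whose shadows share a vertex $y$ are partners. This is clear if their tails coincide. If not, then the two tails are equidistant from $y$, so the geodesic between them has length at most $2\ell$ and leaves each of them in the direction of $y$. It follows that the shadows of the elements of $U$ are disjoint. Sending unit mass from the tail of each $f\in U$ to each vertex of its shadow, we get
\begin{equation}\label{e.lonely}
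\E\,|\{f\in U:f^-=o\}|\le\eta^{-1}e^{-\eta\ell}\le\eta^{-1}e^{-3\varepsilon n}.
\end{equation}

Suppose now that almost surely every arrow is deleted. Geodesics between vertices of $T'$ stay in $T'$, so the left side of \eqref{e.many} is the expected number of linked pairs $(f,f')$ with $f^-=o$. By the MTP, at least half of this expectation comes from pairs in which $f$ is deleted no later than $f'$. An arrow $f\notin U$ is the first member of fewer than $D$ such pairs, and an arrow $f\in U$ of at most $Ke^{(h_*+\varepsilon)n}$. By \eqref{e.many} and \eqref{e.lonely},
\[
e^{(h_*-\varepsilon)n}\le2\,(d+K/\eta)\,e^{(h_*-2\varepsilon)n}.
\]
This is false for large $n$, and the claim follows.

Let $W$ be the set of arrows that are never deleted, and suppose that it is nonempty. By local finiteness, each element of $W$ is linked to at least $D$ elements of $W$, and has a partner in $W$. Fix one such partner for each element. Start at the tail of some $f\in W$. Choose $f'\in W$ linked to $f$, walk along the geodesic to the tail of $f'$, and then along the geodesic to the tail of the fixed partner $f''$ of $f'$. Continue from $f''$ in the same way. By the definitions of linked arrows and partners, this walk never backtracks, so it is a geodesic. Two walks that make different choices at some stage are at different vertices $n$ steps after their first differing choice, so they have different endpoints. Hence $|B(f^-,j(n+2\ell))|\ge D^j$ for every $j$. Since $\lgr$ is a constant,
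\[
\lgr\ge\frac{(h_*-2\varepsilon)n}{n+2\ell}.
\]
Letting $n\to\infty$ along the values that satisfy \eqref{e.many} gives $\lgr\ge(h_*-2\varepsilon)/(1+6\varepsilon/\eta)$. As $\eta$ does not depend on $\varepsilon$, we conclude that $\lgr\ge h_*$.
\end{proof}

Two devices in the next proof, spreading mass evenly over a sphere and counting pairs of vertices by their midpoints, also appear in \cite[Section 4]{AFH}.

\begin{proof}[Proof of Lemma \ref{l.count}]
Suppose that $\ugr>u>\Phi(h)$ for some $u$. In particular $u>h$. Choose
\begin{equation}\label{e.theta}
0\le\theta<\frac{u-h}{h-c},
\end{equation}
taking $\theta=0$ if $c=0$.

Let $M_t(z)=|A\cap S(z,t)|$. Let every $z$ with $M_t(z)>0$ divide unit mass equally among the vertices of $A\cap S(z,t)$. By the MTP, the expected mass received by $o$ is at most $1$. So by Markov's inequality and Borel--Cantelli, almost surely on $\{o\in A\}$,
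\begin{equation}\label{e.spread}
\sum_{z\in S(o,t)}\frac1{M_t(z)}\le t^2\qquad\text{for all large }t.
\end{equation}
Fix a realization in which $o\in A$, \eqref{e.spread} holds, $|A\cap B(o,t)|\le Ke^{ht}$ for some $K$ and all $t$, and $|S(o,n)|\ge e^{un}$ for infinitely many $n$. The rest of the argument is deterministic. We let $n$ tend to infinity along these values, and write $X\preceq Y$ if $X\le e^{o(n)}Y$. Ancestors and descendants are taken with respect to $o$, and a vertex counts as its own descendant.

Put $L=\lfloor\theta n\rfloor$ and $t=n+L$. Starting from $S(o,n)$, keep exactly $p$ children of each vertex for $L$ generations. This is possible, because $L>0$ only if $\delta\ge3$. We arrive at a set $Z\subseteq S(o,t)$ with
\[
|Z|=|S(o,n)|\,p^L\ge e^{un+cL}.
\]
By \eqref{e.spread}, at least half of the vertices $z\in Z$ have $M_t(z)\ge|Z|/(2t^2)$.

For $v\in S(o,k)$, let $a(v)$ be the number of descendants of $v$ in $A\cap S(o,2k)$. For $z\in Z$, let $z_k$ be its ancestor in $S(o,k)$. If $x\in S(z,t)$ and the last common ancestor of $x$ and $z$ is $z_k$, then $|x-z_k|=k$, so $x\in S(o,2k)$. Therefore $M_t(z)\le\sum_{k=0}^ta(z_k)$. By the pigeonhole principle there is a $k=k(n)\le t$ such that the set
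\[
V=\Big\{v\in S(o,k):\ a(v)\ge\frac{|Z|}{2t^2(t+1)}\Big\}
\]
has at least $|Z|/(2t+2)$ descendants in $Z$. Since $\sum_{v\in S(o,k)}a(v)=|A\cap S(o,2k)|\le Ke^{2hk}$,
\begin{equation}\label{e.key}
|V|\,|Z|\preceq e^{2hk}.
\end{equation}

If $k>n$, then each vertex of $V$ has at most $p^{t-k}$ descendants in $Z$. In this case \eqref{e.key} gives $|Z|^2\preceq e^{2hk+c(t-k)}\le e^{2ht}$, whence $un+cL\le h(n+L)+o(n)$. For large $n$ this contradicts \eqref{e.theta}.

So $k\le n$ for large $n$. Each vertex of $V$ then has at most $q^{n-k}p^L$ descendants in $Z$, and thus $e^{un-b(n-k)}\preceq|V|$. Also $|V|\ge1$. Insert these two bounds in \eqref{e.key}, and let $\kappa\in[0,1]$ be a limit point of $k/n$. We obtain
\[
2u+c\theta\le2h\kappa+b(1-\kappa)\qquad\text{and}\qquad u+c\theta\le2h\kappa .
\]
If $2h\ge b$, the first inequality gives $u\le h$, a contradiction. If $2h<b$, its right side decreases in $\kappa$, so we may replace $\kappa$ by $(u+c\theta)/(2h)$. This yields
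\[
u\le b-b\,\frac{u+c\theta}{2h}.
\]
If $c>0$, let $\theta$ increase to $(u-h)/(h-c)$. If $c=0$, then $\theta$ does not appear. In both cases we get
\[
u\le b-b\,\frac{u-c}{2(h-c)},\qquad\text{that is,}\qquad u\le\frac{b(2h-c)}{b+2h-2c}=\Phi(h).
\]
This contradiction proves the lemma, and with it Theorem \ref{t.main}(ii).
\end{proof}

\medskip
\noindent\textbf{Proof of Theorem \ref{t.main}(iii).}
Only existence has to be shown. We use the generalized canopy trees of \cite{BHK}.

\head{Construction:}
Choose $\gamma_i\in\{\alpha,\beta\}$ so that the averages $\frac1n\sum_{i\le n}\gamma_i$ have lower limit $\alpha$ and upper limit $\beta$. Put
\[
s_i=\max\{2\gamma_i,\,b/\sqrt i\}\le b,\qquad P_0=1,\qquad P_i=q^{\lfloor(s_1+\dots+s_i)/b\rfloor}.
\]
Then $P_i/P_{i-1}\in\{1,q\}$ and $\sum_i1/P_i<\infty$. Let $T$ be the one-ended tree with levels $0,1,2,\dots$ in which a vertex of level $i$ has one neighbor in level $i+1$ and, if $i\ge1$, has $P_i/P_{i-1}$ neighbors in level $i-1$. Place the root in level $i$ with probability proportional to $1/P_i$. This is the local weak limit, as $n\to\infty$, of the uniformly rooted finite subtree below a vertex of level $n$. Hence it is unimodular.

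\head{Verification:}
The growth rates do not depend on the root, so we compute them at a vertex $x$ of level $0$. From $|B(x,n)|\ge P_{\lfloor n/2\rfloor}$ we get $\lgr\ge\alpha$ and $\ugr\ge\beta$. Every vertex of $B(x,n)$ is reached by going up $i$ levels and then down $j$ levels, where $j\le i$ and $i+j\le n$. In particular $j\le n/2$. There are at most $(n+1)^2$ such pairs $(i,j)$, and each accounts for at most $P_i/P_{i-j}\le q\exp(s_{i-j+1}+\dots+s_i)$ vertices. Therefore
\[
\log|B(x,n)|\le\min\Big\{\beta n,\ \alpha n+2\sum_{i\le n}(\gamma_i-\alpha)\Big\}+O(\sqrt n),
\]
which gives $\ugr\le\beta$ and $\lgr\le\alpha$. \qed

\begin{remark}\label{r.spine}
By \cite[Theorem C]{AFH}, a unimodular random tree with degrees at most $d$ and $\ugr>b/2$ has the same growth as its spine. Below this threshold, the finite trees hanging from the spine can by themselves destroy the growth rate. Let $\delta=1$, $0<\alpha<b/2$ and $\beta=\Phi(\alpha)$, so that $b/\beta=b/(2\alpha)+1$. Then \emph{there is a unimodular random tree with degrees at most $d$, $\lgr=\alpha$ and $\ugr=\beta$, whose spine has growth rate $\alpha$.}

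To see this, change the block $Q_r$ in the proof of (i) as follows. Put $P_i=q^{\lfloor2\alpha i/b\rfloor}$ and $H=\lceil br/(2\alpha)\rceil$. The lower part of the block is the finite tree below a vertex of level $H$, defined from $(P_i)$ as in the proof of (iii), with one port at each of its $P_H=q^r$ vertices of level $0$. The upper part is a complete $q$-ary tree of depth $r$ without ports, whose root is joined by an edge to the vertex of level $H$. Properties (B1) and (B2) are immediate, and $m_{Q_r}(\alpha)\le\sum_{i\le H}P_ie^{-2\alpha i}\le H+1$ gives (B3). For every $s>\alpha$, the lower part contributes at most
\[
\sum_{0\le j\le i}q\,e^{2\alpha j-s(i+j)}\le q\sum_{i,j\ge0}e^{-(s-\alpha)(i+j)}<\infty
\]
to $\sigma_{Q_r}(s)$, uniformly in $r$. The upper part contributes at most $Ce^{br-\beta(H+r)}\le C$ to $\sigma_{Q_r}(\beta)$. So (B4) holds, and the proof of (i) gives $\lgr=\alpha$ and $\ugr=\beta$. The spine meets every block and avoids the upper parts. By \eqref{e.blocks} and the last display, its growth rate exists and equals $\alpha$.
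\end{remark}

\begin{thebibliography}{BHK}

\bibitem[AFH]{AFH} Ab\'ert, M., Fr\k{a}czyk, M. and Hayes, B. (2025) Growth dichotomy for unimodular random rooted trees. \emph{Ann. Probab.} \textbf{53}, 1627--1644. Numbering as in arXiv:2312.04611.

\bibitem[AL]{AL} Aldous, D. and Lyons, R. (2007) Processes on unimodular random networks. \emph{Electron. J. Probab.} \textbf{12}, 1454--1508.

\bibitem[AHL]{AHL} Alon, N., Hoory, S. and Linial, N. (2002) The Moore bound for irregular graphs. \emph{Graphs Combin.} \textbf{18}, 53--57.

\bibitem[BHK]{BHK} Baccelli, F., Haji-Mirsadeghi, M.-O. and Khezeli, A. (2018) Unimodular Billingsley and Frostman lemmas. arXiv:1808.02551.

\bibitem[BLS]{BLS} Benjamini, I., Lyons, R. and Schramm, O. (2015) Unimodular random trees. \emph{Ergodic Theory Dynam. Systems} \textbf{35}, 359--373.

\bibitem[K]{K} Kingman, J. F. C. (1975) The first birth problem for an age-dependent branching process. \emph{Ann. Probab.} \textbf{3}, 790--801.

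\bibitem[LP]{LP} Lyons, R. and Peres, Y. (2016) \emph{Probability on Trees and Networks}. Cambridge University Press.

\bibitem[MT]{MT} Mester, P. and Tim\'ar, \'A. (2024) A unimodular random graph with large upper growth and no growth. arXiv:2411.18465.

\bibitem[R]{R} Rahman, M. (2016) A lower bound on the spectrum of unimodular networks. arXiv:1609.02209.

\bibitem[T]{T} Tim\'ar, \'A. (2014) A stationary random graph of no growth rate. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{50}, 1161--1164.

\end{thebibliography}

\end{document}
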